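\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{The Bobkov--Madiman--Wang conjecture in two dimensions and eventual monotonicity in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
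\maketitle

\begin{abstract}
The Minkowski averages of a compact set $A\subseteq\R^n$ are the sets
\[
A(k):=\Big\{\frac{a_1+\dots+a_k}{k}:a_1,\dots,a_k\in A\Big\}.
\]
Bobkov, Madiman and Wang conjectured in 2011 that the volume of $A(k)$ is nondecreasing in $k$. This is known to be true for $n=1$ and false for $n\geq12$. We prove the conjecture for $n=2$. For every $n\geq3$ we prove that the volume is nondecreasing from $k=3n^3$ onward, whatever the set $A$. In both results we determine the cases of equality. The proofs compare an arbitrary sumset with a simplex by expanding Laurent polynomials at a root of a generic system of equations.
\end{abstract}

\section{Introduction}

Given a nonempty compact set $A\subseteq\R^n$ and an integer $k\geq1$, write
\[
A[k]:=\{a_1+\dots+a_k:a_1,\dots,a_k\in A\},\qquad A(k):=\tfrac1kA[k].
\]
By the Shapley--Folkman--Starr theorem \cite{starr}, the averages $A(k)$ converge to $\conv(A)$ in the Hausdorff metric. Two conjectures, both discussed in the survey \cite{fmmz2}, ask whether this convexification can be seen in a single addition.

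The first concerns the Hausdorff distance $d(A)$ from $A$ to $\conv(A)$. Dyn and Farkhi \cite{df} conjectured that $d^2(A+B)\leq d^2(A)+d^2(B)$. This fails for $n\geq3$ \cite{fmmz2}, even when $A=B$ \cite{vh}, but Meyer \cite{meyer} proved it in the plane.

The second concerns volume. Bobkov, Madiman and Wang \cite{bmw} conjectured that
\begin{equation}\label{bmw}
\vol(A(k+1))\geq\vol(A(k))
\end{equation}
for all compact $A$ and all $k$. Equivalently, the volume deficit $\vol(\conv(A)\setminus A(k))$ never increases. The case $k=1$ is trivial because $A\subseteq A(2)$, but for $k\geq2$ there is no such inclusion. Fradelizi, Madiman, Marsiglietti and Zvavitch showed that the answer depends on the dimension.

\begin{theorem}[Fradelizi et al.\ \cite{fmmz1,fmmz2}]
Inequality \eqref{bmw} holds when $n=1$. For each $k\geq2$ it fails for some compact set in every sufficiently large dimension. For $k=2$ it fails in every dimension $n\geq12$.
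\end{theorem}

In dimensions $n\geq2$, positive results have required geometric assumptions on $A$.

\begin{theorem}[Fradelizi, L\'angi and Zvavitch \cite{flz}]\label{flz_theorem}
Inequality \eqref{bmw} holds if $A\subseteq\R^n$ is compact and star-shaped and $k\geq(n-1)(n-2)$.
\end{theorem}

The same paper treats planar convex bodies with certain holes removed. For general compact sets, the recent paper \cite{fmmsz} records the conjecture as open in all dimensions $2\leq n\leq11$. It also proves eventual monotonicity for Firey's $L_p$-sums with $1<p<\infty$, a range that excludes Minkowski sums. Our first theorem settles the planar case.

\begin{theorem}\label{plane}
Let $A\subseteq\R^2$ be nonempty and compact, and let $k\geq2$. Then
\[
\vol(A(k+1))\geq\vol(A(k)).
\]
Equality holds if and only if $A(k)=\conv(A)$ or $\vol(A(k+1))=0$.
\end{theorem}

Our second theorem shows that in any dimension the conjecture can fail only during an initial range of $k$, whose length does not depend on the set. As far as we know, eventual monotonicity was not known for general compact sets in any dimension $n\geq2$, even with a threshold depending on $A$.

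\begin{theorem}\label{eventual}
Let $n\geq3$, let $A\subseteq\R^n$ be nonempty and compact, and let $k\geq3n^3$. Then
\[
\vol(A(k+1))\geq\vol(A(k)).
\]
Equality holds if and only if $A(k)=\conv(A)$ or $\vol(A(k+1))=0$.
\end{theorem}

We do not expect $3n^3$ to be optimal, but the threshold must be at least of order $n/\log n$ (Example \ref{cubes}).

Both theorems are deduced from Lemma \ref{profile}. The proof of Theorem \ref{flz_theorem} reduces to subsets of a simplex, cuts them along the unit cubes, and records the proportion of each cube that is occupied. Lemma \ref{profile} provides numbers that play the role of these proportions for an arbitrary compact set. They are limits of normalized dimensions of subspaces of a field. Multiplication in that field yields inequalities between them, which take the place of star-shapedness.

Several of our tools have a long history. Hilbert functions were applied to sumsets by Khovanskii \cite{kho} and by Eliahou and Mazumdar \cite{em}. Elias \cite{elias} used generic hyperplane sections to study sumsets of integers. Our passage to a generic zero-dimensional section is modeled on Castelnuovo's genus bound and the uniform position principle \cite[Chapter III]{acgh}. Differentiation with respect to the coefficients of a generic form is a device from the theory of generic initial ideals \cite{green}. We also use linear analogues of the Cauchy--Davenport and Pl\"unnecke inequalities \cite{hlx,lec}, whose short proofs we include.

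Section \ref{notation} fixes notation and gives two examples. Section \ref{proof} contains the proofs, and Section \ref{questions} lists what remains open.

\section{Notation and examples}\label{notation}

From now on $n\geq2$ and $k\geq2$ are fixed.
\begin{enumerate}
\item \textbf{Multi-indices.} Let $\N=\{0,1,2,\dots\}$, and let $e_1,\dots,e_n$ be the standard basis. For $\alpha\in\N^n$ put $|\alpha|=\alpha_1+\dots+\alpha_n$. The numbers of $\alpha\in\N^n$ with $|\alpha|=j$ and with $|\alpha|<p$ are, respectively,
\[
m_j:=\binom{j+n-1}{n-1},\qquad N_p:=\binom{p+n-1}{n}.
\]
Thus $N_0=0$, $N_1=1$, and $N_{p+1}=(1+n/p)N_p$ for $p\geq1$.

\item \textbf{Order.} We write $\alpha\prec\beta$ if $|\alpha|<|\beta|$, or if $|\alpha|=|\beta|$ and the first nonzero coordinate of $\beta-\alpha$ is positive. This total order is invariant under translation, and $e_l\prec e_i$ when $i<l$.

\item \textbf{Averages.} For a function $s:\N^d\to\R$, we denote by $\langle s\rangle_j$ the average of $s_\alpha$ over all $\alpha$ with $|\alpha|=j$.

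\item \textbf{Truncated cubes.} For $r\in\Z$ let
\[
\phi(r):=\vol\{x\in[0,1]^n:x_1+\dots+x_n\leq r\}=\frac1{n!}\sum_{i=0}^n(-1)^i\binom ni\max(r-i,0)^n.
\]
We have $\phi(r)=0$ for $r\leq0$, $\phi(1)=1/n!$, and $\phi(r)=1$ for $r\geq n$. Cutting a simplex along the unit cubes gives
\begin{equation}\label{simplex}
\sum_{j\geq0}m_j\,\phi(r-j)=\frac{r^n}{n!}\qquad(r\geq0).
\end{equation}

\item \textbf{Products of subspaces.} If $U,W$ are subspaces of a commutative algebra over a field $\F$, then $UW$ is the span of all products $uw$ with $u\in U$ and $w\in W$. Powers $W^k$ are defined accordingly. The symbol $\dim$ always means dimension as a vector space over $\F$.
\end{enumerate}

The first example, taken from \cite{fmmz1,fmmz2}, shows that Theorem \ref{eventual} needs a lower bound on $k$.

\begin{example}\label{cubes}
Let $n=kd$, and let $A$ be the union of $k$ copies of $[0,1]^d$, one in each factor of $(\R^d)^k$. Then $\vol(A[k])=1$ and $\vol(A[k+1])\leq k2^d$, while $(1+1/k)^n\geq(9/4)^d$. Hence \eqref{bmw} fails once $(9/8)^d>k$. Taking products with cubes gives counterexamples in all larger dimensions.
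\end{example}

The second example shows why translating a sumset by the vertices of its convex hull is not enough to prove Theorem \ref{plane}.

\begin{example}
Let $Z=\{0,e_1,e_2\}\subseteq\R^2$ and $C=\conv(Z)+Z[k-1]\subseteq k\conv(Z)$. The sets $C$ and $C+Z$ consist of $\binom{k+1}2$ and $\binom{k+2}2$ nonoverlapping translates of $\conv(Z)$. Therefore
\[
\frac{\vol(C+Z)}{\vol(C)}=1+\frac2k<\Big(1+\frac1k\Big)^2.
\]
To recover the missing $1/k^2$ we must use the fact that $A[k]$ is a sum of $k$ copies of one set. This is done in Lemma \ref{profile}(c).
\end{example}

\section{Proof of Theorems \ref{plane} and \ref{eventual}}\label{proof}

The argument has four steps.
\begin{enumerate}
\item We approximate $A$ by a finite set $B\subseteq\Z^n$ (Lemma \ref{discrete}).
\item We take $n$ generic Laurent polynomials with exponents in $B$. They define a finite field extension with no intermediate fields, in which products of subspaces must grow (Lemmas \ref{field}, \ref{primitive} and \ref{growth}).
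\item We express $\#B[k]$ and $\#B[k+1]$ as sums of dimensions of subspaces of this field, and we find inclusions between these subspaces (Lemma \ref{leading}).
\item We pass to the limit and average (Lemmas \ref{counting}, \ref{averaging} and \ref{profile}). Both theorems then become statements about a finite decreasing sequence.
\end{enumerate}

\begin{lemma}\label{discrete}
Let $A\subseteq\R^n$ be compact with $0\in A$, and suppose that $K=\conv(A)$ has nonempty interior. For a positive integer $q$ put
\[
B_q:=(qA+[-1,1]^n)\cap\Z^n,\qquad P_q:=\conv(B_q).
\]
Then $\{-1,0,1\}^n\subseteq B_q$, and for each fixed integer $r\geq1$, as $q\to\infty$,
\[
\frac{\#B_q[r]}{q^n}\to\vol(A[r]),\qquad
\frac{\#(rP_q\cap\Z^n)}{q^n}\to r^n\vol(K),\qquad
\frac{\vol(P_q)}{q^n}\to\vol(K).
\]
\end{lemma}

\begin{proof}
The first assertion holds because $0\in A$. Given $a_1,\dots,a_r\in A$, the points
\[
\lfloor q(a_1+\dots+a_i)\rfloor-\lfloor q(a_1+\dots+a_{i-1})\rfloor,\qquad1\leq i\leq r,
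\]
with integer parts taken coordinatewise, lie in $B_q$ and have sum $\lfloor q(a_1+\dots+a_r)\rfloor$. It follows that
\[
qA[r]\subseteq B_q[r]+[0,1)^n\subseteq qA[r]+[-r,r+1]^n.
\]
The middle set has volume $\#B_q[r]$, so the first limit follows from the compactness of $A[r]$. The case $r=1$ shows that $q^{-1}P_q\to K$ in the Hausdorff metric. Hence for each $\varepsilon\in(0,1)$ the set $q^{-1}P_q$ eventually lies between two fixed homothetic copies of $K$ with ratios $1\pm\varepsilon$. This gives the other two limits.
\end{proof}

For the next four lemmas, fix a finite set $B$ with $\{-1,0,1\}^n\subseteq B\subseteq\Z^n$, and let $P=\conv(B)$. Introduce independent indeterminates $c_{ib}$ for $1\leq i\leq n$ and $b\in B$, and put
\[
\F:=\Q(c_{ib}),\qquad\Lambda:=\F[z_1^{\pm1},\dots,z_n^{\pm1}],\qquad f_i:=\sum_{b\in B}c_{ib}z^b.
\]
Let $\mm$ be the ideal $(f_1,\dots,f_n)$ of $\Lambda$, and let $L:=\Lambda/\mm$. A bar denotes the image in $L$, and $f^\alpha:=f_1^{\alpha_1}\cdots f_n^{\alpha_n}$. Define
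\[
V:=\operatorname{span}_\F\{z^b:b\in B\},\qquad E_r:=\operatorname{span}_\F\{z^b:b\in rP\cap\Z^n\}\quad(r\geq0),
\]
and $E_r:=0$ for $r<0$. Then $V^r\subseteq E_r$ and $\dim V^r=\#B[r]$. Since $0$ is an interior point of $P$, the spaces $E_r$ increase to $\Lambda$.

The next lemma collects standard facts. The value of $D$ in it is Kouchnirenko's theorem \cite{kou}.

\begin{lemma}\label{field}
\begin{enumerate}
\item[(a)] The classes of the $f^\alpha$ with $|\alpha|=j$ form a basis of the $L$-module $\mm^j/\mm^{j+1}$.
\item[(b)] $E_r\cap\mm^j=\sum_{|\alpha|=j}f^\alpha E_{r-j}$.
\item[(c)] $\dim\overline{E_r}=\sum_{i=0}^n(-1)^i\binom ni\dim E_{r-i}$.
\item[(d)] $L$ is a field, and its degree over $\F$ is $D:=n!\vol(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a new variable. The graded ring $R=\bigoplus_{r\geq0}E_rw^r$ is the semigroup ring of the lattice points in the cone over $P$. It has Krull dimension $n+1$, and it is Cohen--Macaulay by Hochster's theorem on normal affine semigroup rings \cite[Theorem 6.3.5]{bh}. It is a finite module over its subring $R'=\bigoplus_{r\geq0}V^rw^r$.

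The ring $R'/wR'$ has Krull dimension $n$, is generated in degree one, and is defined over $\Q$. By Noether normalization over the infinite field $\Q$, there are an integer $r$ and rational values of the $c_{ib}$ for which
\[
V^r=V^{r-1}+f_1V^{r-1}+\dots+f_nV^{r-1}.
\]
This equality is witnessed by a nonzero minor of a matrix with entries in $\Q[c_{ib}]$, so it also holds when the $c_{ib}$ are indeterminates. Consequently $f_1w,\dots,f_nw,w$ is a homogeneous system of parameters of $R'$, and hence of $R$. Since $R$ is Cohen--Macaulay, it is a regular sequence in $R$.

Let $I=(f_1w,\dots,f_nw)\subseteq R$. Because $I$ is generated by a regular sequence, $I^j/I^{j+1}$ is a free $R/I$-module with basis $f^\alpha w^j$, $|\alpha|=j$ \cite[Theorem 1.1.8]{bh}. We have $R[w^{-1}]=\Lambda[w^{\pm1}]$, so inverting $w$ and taking the part of degree zero gives (a).

The element $w$ is a nonzerodivisor on $R/I$, hence on each $I^j/I^{j+1}$, and hence on each $R/I^j$. If $g\in E_r\cap\mm^j$, then $gw^{r+l}\in I^j$ for large $l$, and so $gw^r\in I^j$. This proves the nontrivial inclusion in (b).

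By (b) with $j=1$, the part of $R/I$ of degree $r$ is isomorphic to $\overline{E_r}$. Dividing by a nonzerodivisor of degree one replaces a Hilbert function by its first difference, which gives (c).

By Ehrhart's theorem, $\dim E_r$ is a polynomial in $r\geq0$ with leading term $\vol(P)r^n$. So (c) gives $\dim\overline{E_r}=D$ for large $r$, and $\dim L=D$. Finally, the equations $f_i=0$ can be solved for the $c_{i0}$. Thus $L$ is a nonzero localization of the domain $\Q[z^{\pm1}][c_{ib}:b\neq0]$. A domain of finite dimension over $\F$ is a field.
\end{proof}

\begin{lemma}\label{primitive}
There is no field $H$ with $\F\subsetneq H\subsetneq L$.
\end{lemma}

\begin{proof}
Since the characteristic is zero, the ring
\[
Q:=L\otimes_\F L=\F[z^{\pm1},y^{\pm1}]/(f_i(z),f_i(y):1\leq i\leq n)
\]
is a finite product of fields. We claim that there are at most two factors. Put $d_j=z_j-y_j$. Exactly one maximal ideal of $Q$ contains all the $d_j$, because $Q/(d_1,\dots,d_n)=L$.

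Once $d_j$ is inverted, the equations $f_i(z)=f_i(y)=0$ can be solved for $c_{i0}$ and $c_{ie_j}$. Therefore $Q[1/d_j]$ is a localization of the domain
\[
\Q[z^{\pm1},y^{\pm1},1/d_j][c_{ib}:b\neq0,e_j].
\]
So $Q[1/d_j]$ is either zero or a field in which $d_1\neq0$. It follows that a maximal ideal omitting some $d_j$ also omits $d_1$, and that at most one maximal ideal omits $d_1$. This proves the claim.

An intermediate field $H$ would give surjections $Q\to L\otimes_HL\to L$ between algebras of dimensions $D^2>D[L:H]>D$. This is impossible for a product of at most two fields.
\end{proof}

Part (a) of the next lemma is a case of the linear Kneser theorem of Hou, Leung and Xiang \cite{hlx}. The proof of (b) is the argument of Petridis \cite{pet}, which was carried over to subspaces by Lecouvey \cite{lec}.

\begin{lemma}\label{growth}
Let $U,W$ be nonzero $\F$-subspaces of $L$.
\begin{enumerate}
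\item[(a)] $\dim UW\geq\min(D,\dim U+\dim W-1)$.
\item[(b)] If $U\subseteq W^k$, then
\[
\Big(\frac{\dim UW}{\dim U}\Big)^k\geq\min\Big(\frac D{\dim U},\,2-\frac1{\dim U}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a counterexample with $\dim W$ minimal. Then $\dim W\geq2$, and after scaling we may assume $1\in W$. For nonzero $u\in U$ put $U'=U+uW$ and $W'=W\cap u^{-1}U$. We have $1\in W'$, $U'W'\subseteq UW$, and $\dim U'+\dim W'=\dim U+\dim W$. So $(U',W')$ is also a counterexample, and minimality forces $W'=W$. As $u$ was arbitrary, $UW\subseteq U$. Thus $U$ is a vector space over the field $\F[W]$, which equals $L$ by Lemma \ref{primitive}. Then $UW=L$, a contradiction.

(b) Choose a nonzero subspace $X\subseteq U$ minimizing $\lambda=\dim XW/\dim X$. For subspaces $Y\subseteq L$ put $\delta(Y)=\dim YW-\lambda\dim Y$. Since $(Y\cap Y')W\subseteq YW\cap Y'W$, we have
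\[
\delta(Y+Y')+\delta(Y\cap Y')\leq\delta(Y)+\delta(Y').
\]
For nonzero $y\in L$, the function $\delta$ vanishes at $yX$ and is nonnegative on the subspaces of $yX$. Hence $\delta(Y+yX)\leq\delta(Y)$ for every $Y$. Letting $y$ run through a basis of $W^j$ gives $\delta(XW^j)\leq0$ for every $j$. Therefore, using (a),
\[
\lambda^k\dim X\geq\dim XW^k\geq\min(D,\dim X+\dim U-1).
\]
Divide by $\dim X$, and use $\dim X\leq\dim U$ and $\lambda\leq\dim UW/\dim U$.
\end{proof}

We now define the subspaces that replace the occupied parts of the unit cubes. Let $J_\alpha$ and $J_\alpha^+$ be the ideals of $\Lambda$ generated by the $f^\beta$ with $\beta\succeq\alpha$ and with $\beta\succ\alpha$, respectively. By Lemma \ref{field}(a), the rule $uf^\alpha\mapsto\bar u$ identifies $J_\alpha/J_\alpha^+$ with $L$. Let $S_\alpha$ and $T_\alpha$ be the images of $V^k\cap J_\alpha$ and $V^{k+1}\cap J_\alpha$. That is,
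\[
S_\alpha:=\{\bar u:u\in\Lambda,\ uf^\alpha\in V^k+J_\alpha^+\},\qquad
T_\alpha:=\{\bar u:u\in\Lambda,\ uf^\alpha\in V^{k+1}+J_\alpha^+\}.
\]
These are $\F$-subspaces of $L$. They consist of leading Taylor coefficients at a common root of $f_1,\dots,f_n$, with the $f_i$ as local coordinates. Note that $S_0=\overline V^{\,k}$ and $T_0=\overline V^{\,k+1}$, and that $1\in S_\alpha$ whenever $|\alpha|\leq k$.

\begin{lemma}\label{leading}
For all $\alpha\in\N^n$ and $1\leq i\leq n$ the following hold.
\begin{enumerate}
\item[(a)] $S_\alpha\subseteq\overline{E_{k-|\alpha|}}$ and $T_\alpha\subseteq\overline{E_{k+1-|\alpha|}}$.
\item[(b)] $\sum_\beta\dim S_\beta=\#B[k]$ and $\sum_\beta\dim T_\beta=\#B[k+1]$.
\item[(c)] $S_\alpha\subseteq T_{\alpha+e_i}$.
\item[(d)] $S_{\alpha+e_i}\overline V\subseteq S_\alpha$.
\item[(e)] $S_{\alpha+e_i}\subseteq S_{\alpha+e_l}$ for $i<l\leq n$.
\item[(f)] If $|\alpha|=k-1$, then $S_\alpha S_0\subseteq T_0$.
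\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{field}(b), an element of $V^k\cap J_\alpha$ can be written as $\sum_{|\beta|=|\alpha|}u_\beta f^\beta$ with $u_\beta\in E_{k-|\alpha|}$. By Lemma \ref{field}(a), its image in $S_\alpha$ is $\bar u_\alpha$. The same argument applies to $T_\alpha$.

(b) The spaces $V^k\cap J_\beta$ form a decreasing filtration of $V^k$ whose successive quotients are the $S_\beta$. It reaches zero after finitely many steps, since $V^k\cap\mm^{k+1}=0$ by Lemma \ref{field}(b). The same argument applies to $V^{k+1}$.

(c) Multiply by $f_i$, and note that $f_i\in V$ and $f_iJ_\alpha^+\subseteq J_{\alpha+e_i}^+$.

(d) Fix $b\in B$, and let the derivation $\partial=\partial/\partial c_{ib}$ act on the coefficients of Laurent polynomials. The space $V^k$ is spanned by monomials, so $\partial V^k\subseteq V^k$. Since $\partial f_i=z^b$ and $\partial f_l=0$ for $l\neq i$, we have
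\[
\partial(uf^\beta)=(\partial u)f^\beta+\beta_i\,z^bu\,f^{\beta-e_i}\qquad(u\in\Lambda),
\]
where the last term is absent if $\beta_i=0$. If $\beta\succ\alpha+e_i$, both terms lie in $J_\alpha^+$. If $\beta=\alpha+e_i$, the first term does. Applying $\partial$ to a relation $uf^{\alpha+e_i}\in V^k+J^+_{\alpha+e_i}$ therefore gives
\[
(\alpha_i+1)z^buf^\alpha\in V^k+J_\alpha^+.
\]
The characteristic is zero, so $\overline{z^bu}\in S_\alpha$. The $z^b$ span $V$, and (d) follows.

(e) Use instead $\partial=\sum_{b\in B}c_{lb}\,\partial/\partial c_{ib}$. This derivation also preserves $V^k$, and
\[
\partial(uf^\beta)=(\partial u)f^\beta+\beta_i\,u\,f^{\beta-e_i+e_l}.
\]
Since $\alpha+e_l\prec\alpha+e_i$, the same reasoning turns $uf^{\alpha+e_i}\in V^k+J^+_{\alpha+e_i}$ into $(\alpha_i+1)uf^{\alpha+e_l}\in V^k+J^+_{\alpha+e_l}$.

(f) Applying (d) $k-1$ times gives $S_\alpha\overline V^{\,k-1}\subseteq S_0=\overline V^{\,k}$. Now multiply both sides by $\overline V$.
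\end{proof}

The next two lemmas pass from inequalities at individual multi-indices to inequalities between averages. The first is the double counting argument of \cite{flz}.

\begin{lemma}\label{counting}
If $s,t:\N^d\to\R$ satisfy $t_{\alpha+e_i}\geq s_\alpha$ for all $\alpha$ and $i$, then $\langle t\rangle_{j+1}\geq\langle s\rangle_j$ for all $j\geq0$.
\end{lemma}

\begin{proof}
For $|\beta|=j+1$ we have $t_\beta\geq\sum_{i:\beta_i>0}\frac{\beta_i}{j+1}s_{\beta-e_i}$. Summing over $\beta$ gives each $s_\alpha$ with $|\alpha|=j$ the weight $\frac{j+d}{j+1}$. This weight is the ratio between the numbers of multi-indices of degrees $j+1$ and $j$.
\end{proof}

Put
\[
\eta:=\frac2{3k},\qquad\Phi(u):=u+\eta u(1-u).
\]
For $0\leq v\leq u\leq1$ we have
\begin{equation}\label{Phi}
\Phi(u)-\Phi(v)-(u-v)^2=(u-v)\big[(1+\eta)(1-u)+(1-\eta)v\big]\geq0.
\end{equation}
In particular, $\Phi$ is increasing on $[0,1]$.

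\begin{lemma}\label{averaging}
Suppose that $s:\N^d\to[0,1]$ satisfies $s_\alpha\geq\Phi(s_{\alpha+e_d})$ and $s_{\alpha+e_i}\leq s_{\alpha+e_l}$ for all $\alpha$ and all $i<l$. Then $\langle s\rangle_{j-1}\geq\Phi(\langle s\rangle_j)$ for $1\leq j\leq k$.
\end{lemma}

\begin{proof}
We use induction on $d$. The case $d=1$ is the hypothesis. Let $d\geq2$, and let $\rho(i,l)$ be the average of $s_\alpha$ over those $\alpha$ with $\alpha_1=i$ and $\alpha_2+\dots+\alpha_d=l$. Put $\rho_l=\rho(j-l,l)$ for $0\leq l\leq j$. Lemma \ref{counting}, applied to two consecutive slices, gives $\rho(i,l+1)\geq\rho(i+1,l)$. Thus $\rho_l$ is nondecreasing in $l$. The induction hypothesis, applied to a single slice, gives $\rho(j-l,l-1)\geq\Phi(\rho_l)$ for $1\leq l\leq j$.

Let $X$ be the value of $\alpha_2+\dots+\alpha_d$ for a uniformly random $\alpha$ with $|\alpha|=j$. Let $X'$ be the value of $1+\alpha_2+\dots+\alpha_d$ for a uniformly random $\alpha$ with $|\alpha|=j-1$. With $g_l:=\Phi(\rho_l)$ we obtain
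\[
\langle s\rangle_j=\E\rho_X,\qquad\langle s\rangle_{j-1}\geq\E g_{X'}.
\]
For integers $0\leq a\leq j$, the distribution functions of $X$ and $X'$ are
\[
F(a)=\prod_{l=a+1}^j\frac l{l+d-1},\qquad\widetilde F(a)=F(a)\,\frac{a(j+d-1)}{j(a+d-1)}.
\]
Since $1-F(a)\leq\sum_{l=a+1}^j\frac{d-1}{l+d-1}\leq\frac{(j-a)(d-1)}{a+d-1}$ and $\eta\leq1/j$, we have
\[
F(a)-\widetilde F(a)=F(a)\,\frac{(j-a)(d-1)}{j(a+d-1)}\geq\eta F(a)(1-F(a)).
\]
Let $Y$ be an independent copy of $X$. Summation by parts, the monotonicity of $g$, and \eqref{Phi} give
\[
\E g_{X'}-\E g_X\geq\eta\sum_{a=0}^{j-1}(g_{a+1}-g_a)F(a)(1-F(a))=\frac\eta2\,\E|g_X-g_Y|\geq\eta\Var(\rho_X).
\]
On the other hand, $\E g_X=\Phi(\E\rho_X)-\eta\Var(\rho_X)$. Hence $\E g_{X'}\geq\Phi(\E\rho_X)$.
\end{proof}

We can now state the description of sumset volumes on which both theorems rest.

\begin{lemma}\label{profile}
Let $A\subseteq\R^n$ be compact, and suppose that $K=\conv(A)$ has nonempty interior. There are numbers $1\geq\sigma_{-1}\geq\sigma_0\geq\dots\geq\sigma_k=0$ with the following properties.
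\begin{enumerate}
\item[(a)] $\displaystyle\vol(A[k])=n!\vol(K)\sum_{j=0}^{k-1}m_j\sigma_j$ and $\displaystyle\vol(A[k+1])\geq n!\vol(K)\sum_{j=-1}^{k-1}m_{j+1}\sigma_j$.
\item[(b)] $\sigma_j\leq\phi(k-j)$ for $0\leq j\leq k$.
\item[(c)] $\sigma_{-1}\geq\min(1,\sigma_0+\sigma_{k-1})$.
\item[(d)] $\sigma_{j-1}-\sigma_j\geq\frac2{3k}\,\sigma_j(1-\sigma_j)$ for $1\leq j\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate $A$ so that $0\in A$, and apply the construction above to the sets $B=B_q$ of Lemma \ref{discrete}. As $q\to\infty$ we have $D/q^n\to n!\vol(K)$, and $\dim\overline{E_r}/D\to\phi(r)$ by Lemma \ref{field}(c). All the spaces $S_\alpha$ and $T_\alpha$ with $|\alpha|>k+1$ vanish. Passing to a subsequence, we may therefore assume that the limits
\[
s_\alpha:=\lim\frac{\dim S_\alpha}D,\qquad t_\alpha:=\lim\frac{\dim T_\alpha}D
\]
exist in $[0,1]$ for every $\alpha$. Set $\sigma_{-1}:=t_0$, and $\sigma_j:=\langle s\rangle_j$ for $0\leq j\leq k$.

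Lemma \ref{leading}(a) gives $s_\alpha\leq\phi(k-|\alpha|)$. This proves (b), and it shows that $s_\alpha=0$ for $|\alpha|\geq k$.

By Lemmas \ref{discrete} and \ref{leading}(b),
\[
\vol(A[k])=n!\vol(K)\sum_\alpha s_\alpha,\qquad\vol(A[k+1])=n!\vol(K)\sum_\alpha t_\alpha.
\]
Lemmas \ref{leading}(c) and \ref{counting} give $\langle t\rangle_{j+1}\geq\sigma_j$, and (a) follows.

For (c), choose $\alpha$ with $|\alpha|=k-1$ and $s_\alpha\geq\sigma_{k-1}$. By Lemmas \ref{leading}(f) and \ref{growth}(a),
\[
\dim T_0\geq\min(D,\dim S_0+\dim S_\alpha-1).
\]
Now divide by $D$ and pass to the limit.

For (d), fix $\alpha$ and put $u=s_{\alpha+e_n}$. Since $1\in\overline V$, Lemma \ref{leading}(d) shows that $U=S_{\alpha+e_n}$ satisfies $U\subseteq S_0=\overline V^{\,k}$ and $U\overline V\subseteq S_\alpha$. If $u>0$, then $\dim U\to\infty$, and Lemma \ref{growth}(b) yields
\[
s_\alpha\geq u\min(2,1/u)^{1/k}\geq u+\frac uk\min\Big(\log2,\log\frac1u\Big)\geq\Phi(u).
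\]
Here we used $\log2>2/3$ and $\log(1/u)\geq1-u$. If $u=0$, then $s_\alpha\geq\Phi(u)$ trivially. Together with Lemma \ref{leading}(e), this verifies the hypotheses of Lemma \ref{averaging}, which gives (d). The sequence is nonincreasing by (c) and (d).
\end{proof}

In both theorems we may assume that $K=\conv(A)$ has nonempty interior, since otherwise all the volumes vanish. With $\sigma_j$ as in Lemma \ref{profile}, define
\[
\kappa:=\Big(1+\frac1k\Big)^n,\qquad\mu_p:=\sigma_{p-1}-\sigma_p\geq0,\qquad\gamma_p:=N_{p+1}-\kappa N_p\qquad(0\leq p\leq k).
\]
By summation by parts, the two sums in Lemma \ref{profile}(a) equal $\sum_pN_p\mu_p$ and $\sum_pN_{p+1}\mu_p$. Hence
\begin{equation}\label{gain}
\vol(A[k+1])-\kappa\vol(A[k])\geq n!\vol(K)\,G,\qquad\text{where }G:=\sum_{p=0}^k\gamma_p\mu_p.
\end{equation}
It suffices to prove the following statement.
\begin{quote}
$(*)$\quad We have $G\geq0$. If $G=0$, then either $\sigma_j=0$ for all $0\leq j\leq k$, or $\sigma_j=\phi(k-j)$ for all $0\leq j\leq k$.
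\end{quote}
Indeed, $G\geq0$ gives \eqref{bmw}. If equality holds in \eqref{bmw}, then $G=0$, so by Lemma \ref{profile}(a) and \eqref{simplex} the common volume is either $0$ or $\vol(K)$. In the latter case $A(k)$ is a closed subset of full measure of the convex body $K$, so $A(k)=K$. Conversely, each of the stated conditions forces equality in \eqref{bmw}, because both volumes lie between $0$ and $\vol(K)$.

\begin{proof}[Proof of Theorem \ref{plane}]
When $n=2$,
\[
\gamma_p=(p+1)\Big(1-\frac{(2k+1)p}{2k^2}\Big).
\]
Put $\theta=\frac{k+1}{2k}$. Then $\gamma_0=1>\theta$, $\gamma_{k-1}=\theta$ and $\gamma_k=-\theta$. Since $\gamma_p$ is concave in $p$, we have $\gamma_p>\theta$ for $0\leq p\leq k-2$. Now write
\[
G=\theta(\sigma_{-1}-2\sigma_{k-1})+\sum_{p=0}^{k-2}(\gamma_p-\theta)\mu_p.
\]
By Lemma \ref{profile}(b), $\sigma_{k-1}\leq\phi(1)=1/2$. By Lemma \ref{profile}(c), it follows that
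\[
\sigma_{-1}\geq\min(1,2\sigma_{k-1})=2\sigma_{k-1}.
\]
So every term in the expression for $G$ is nonnegative.

If $G=0$, then $\sigma_{-1}=\sigma_0=\dots=\sigma_{k-2}=2\sigma_{k-1}$. Lemma \ref{profile}(c) then reads $2\sigma_{k-1}\geq\min(1,3\sigma_{k-1})$, so $\sigma_{k-1}$ is $0$ or $1/2$. These are the two alternatives in $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eventual}]
Let $n\geq3$ and $k\geq3n^3$, and put $M:=\frac{n^2}{2k^2}N_k$. Since $N_k\geq k^2/2$, we have $M>1=\gamma_0$.

We begin with estimates for the $\gamma_p$. Taylor's formula and the bound $(1+1/k)^{n-2}\leq e^{1/n}\leq\frac n{n-1}$ give
\begin{equation}\label{kappa}
\frac{n(n-1)}{2k^2}\leq\kappa-1-\frac nk\leq\frac{n^2}{2k^2}.
\end{equation}
For $p\geq1$ we have $\gamma_p=N_p(1+n/p-\kappa)$. So \eqref{kappa} shows that $\gamma_k<0$ and that $\gamma_p\geq-M$ for all $p\leq k$. For $k-n<p\leq k$ it gives
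\[
1+\frac np-\kappa\leq\frac{n(n-1)}{2k^2}\Big(1+\frac{2(n-1)}{k-n+1}\Big)\leq\frac{n^2}{2k^2},
\]
because $k-n+1\geq2(n-1)^2$. Hence $\gamma_p\leq M$ for these $p$. Next, $\sum_{p=0}^kN_p=\binom{k+n}{n+1}=\frac{k+n}{n+1}N_k$, and therefore
\begin{equation}\label{total}
\sum_{p=0}^k\gamma_p=\binom{k+n}{n+1}\Big(1+\frac{n+1}k-\kappa\Big)\geq\frac{N_k}{n+1}\Big(1-\frac{n^2}{2k}\Big)>4kM.
\end{equation}
The last inequality is equivalent to $k>2n^3+\frac52n^2$, which holds by assumption.

The sequence $\gamma_p$ is unimodal, because
\[
\gamma_{p+1}-\gamma_p=m_p\Big(\frac{p+n}{p+1}-\kappa\Big)
\]
and the factor in parentheses is strictly decreasing in $p$. Consequently the indices with $\gamma_p>M$ form an interval $a\leq p\leq b$. It is nonempty by \eqref{total}, and $1\leq a\leq b\leq k-n$. Moreover $\gamma_p>0$ for $p\leq b$, and $\gamma_b>\gamma_{b+1}>\dots>\gamma_k$. From \eqref{total} and $\gamma_k<0$ we obtain
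\begin{equation}\label{surplus}
\sum_{p=a}^b(\gamma_p-M)\geq\sum_{p=0}^{k-1}(\gamma_p-M)>3kM.
\end{equation}

Put $\widetilde\gamma_p:=\min(\gamma_p,M)$ and $\varepsilon:=\min(\sigma_b,1-\sigma_a)$, and split $G=G_1+G_2$, where
\[
G_1:=\sum_{p=0}^k\widetilde\gamma_p\mu_p,\qquad G_2:=\sum_{p=a}^b(\gamma_p-M)\mu_p.
\]
For $a\leq p\leq b$ we have $\varepsilon\leq\sigma_p\leq1-\varepsilon$, so $\sigma_p(1-\sigma_p)\geq\varepsilon/2$. Lemma \ref{profile}(d) then gives $\mu_p\geq\varepsilon/(3k)$. By \eqref{surplus},
\begin{equation}\label{G2}
G_2\geq M\varepsilon,\quad\text{with strict inequality if }\varepsilon>0.
\end{equation}

We claim that $G_1\geq-M\varepsilon$. First, discarding the nonnegative terms with $p\leq b$ gives
\[
G_1\geq-M\sum_{p>b}\mu_p=-M\sigma_b.
\]
For the other bound we compare with $\sigma_j^*:=\phi(k-j)$ and $\mu_p^*:=\sigma^*_{p-1}-\sigma_p^*$. By \eqref{simplex},
\[
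\sum_{p=0}^k\gamma_p\mu_p^*=\frac{(k+1)^n-\kappa k^n}{n!}=0.
\]
We have $\mu_p^*=0$ for $p\leq k-n$, and $\widetilde\gamma_p=\gamma_p$ for $p>k-n$. Hence $\sum_{p=a}^k\widetilde\gamma_p\mu_p^*=0$ as well. Discard the terms of $G_1$ with $p<a$ and sum by parts, using $\sigma_{a-1}^*=1$ and $\sigma_k=\sigma_k^*=0$. This gives
\begin{equation}\label{G1}
G_1\geq\sum_{p=a}^k\widetilde\gamma_p(\mu_p-\mu_p^*)=-M(1-\sigma_{a-1})+\sum_{j=a}^{k-1}(\widetilde\gamma_j-\widetilde\gamma_{j+1})(\sigma_j^*-\sigma_j).
\end{equation}
The sequence $\widetilde\gamma_j$ is nonincreasing for $j\geq a$, and $\sigma_j\leq\sigma_j^*$ by Lemma \ref{profile}(b). So each term of the last sum is nonnegative, and $G_1\geq-M(1-\sigma_a)$. This proves the claim. With \eqref{G2} we conclude that $G\geq0$.

Suppose now that $G=0$. Then $\varepsilon=0$ by \eqref{G2}, and so $G_1=G_2=0$. If $\sigma_b=0$, then $G=\sum_{p\leq b}\gamma_p\mu_p$ has positive coefficients, so all the $\mu_p$ and all the $\sigma_j$ vanish. Otherwise $\sigma_a=1$. In this case $G_2=0$ gives $\sigma_j=1=\sigma_j^*$ for $j\leq b$. For $b<j<k$ we have $\widetilde\gamma_j>\widetilde\gamma_{j+1}$, so \eqref{G1} gives $\sigma_j=\sigma_j^*$. This proves $(*)$.
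\end{proof}

\begin{remark}
Since $N_{p+1}\geq(1+n/k)N_p$ for $p\leq k$, Lemma \ref{profile}(a) also shows that
\[
\vol(A[k+1])\geq\Big(1+\frac nk\Big)\vol(A[k])
\]
for every compact $A\subseteq\R^n$, with no relation required between $k$ and $n$. The bound proved in \cite{fmmz2} has the factor $1+1/k$.
\end{remark}

\section{Open questions}\label{questions}

By Theorem \ref{eventual}, for each $n$ there is a least integer $k_0(n)\geq1$ such that \eqref{bmw} holds for all compact $A\subseteq\R^n$ and all $k\geq k_0(n)$. We now know that $k_0(1)=k_0(2)=1$, while $k_0(n)\geq3$ for $n\geq12$. In the remaining dimensions our results leave finitely many values of $k$ undecided.

\begin{question}
For which $n$ with $3\leq n\leq11$ is $k_0(n)=1$?
\end{question}

For large $n$, Example \ref{cubes} and Theorem \ref{eventual} give $cn/\log n\leq k_0(n)\leq3n^3$ with an absolute constant $c>0$.

\begin{question}
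What is the order of growth of $k_0(n)$?
\end{question}

Bobkov, Madiman and Wang also proposed a version of their conjecture with distinct summands, which is false for $n\geq7$ \cite{flz}. Our argument uses the equality of the summands in Lemma \ref{leading}, and it does not decide the planar case of that version.

\begin{question}
Do all nonempty compact sets $A_1,\dots,A_{k+1}\subseteq\R^2$ satisfy
\[
\vol\Big(\sum_{i=1}^{k+1}A_i\Big)^{1/2}\geq\frac1k\sum_{i=1}^{k+1}\vol\Big(\sum_{j\neq i}A_j\Big)^{1/2}\,?
\]
\end{question}

\end{document}
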